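\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sumj}{\sum_{j=1}^n}

\title[Robustified quasi-likelihood inference: an elementary proof]
{An elementary proof of asymptotic mixed normality for robustified Gaussian quasi-likelihood estimators of volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eguchi and Masuda showed that the density-power and H\"older-based Gaussian quasi-maximum-likelihood estimators of a volatility parameter are asymptotically mixed normal under finite-activity jumps and spike noise, for a fixed or slowly vanishing tuning parameter. We give a short proof that treats both estimators and both regimes at once. After standardization, the quasi-score factorizes into an adapted weight and a fixed even function of a Gaussian vector, so the central limit theorem for i.i.d.\ vectors suffices. No martingale central limit theorem, martingale representation or Sobolev inequality is needed, and all the limit matrices come from one Gaussian covariance. We also correct two constants in the original statement and show that its identifiability condition must be read pathwise.
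\end{abstract}

\maketitle

\section{Introduction}

Consider the regression model
\[
dY_t=\mu_t\,dt+\sigma(X_t,\theta)\,dw_t,\qquad t\in[0,T],
\]
in which the covariate $X$ is an It\^o process and $\mu$ is a nuisance. The parameter $\theta$ is to be estimated from observations at $n+1$ equally spaced times, and both $X$ and $Y$ may be corrupted by jumps and isolated spikes. Eguchi and Masuda \cite{EM} introduced two robustified Gaussian quasi-likelihood functions (GQLFs) with a tuning parameter $\lambda$. Their main theorem states that the maximizers are asymptotically mixed normal at rate $\sqrt n$, and that the covariance takes the contamination-free form when $\lambda=\lambda_n$ tends to zero slowly enough.

The following earlier work is relevant.
\begin{itemize}
\item \textit{Uncontaminated data.} The ordinary GQLF is studied in \cite{GJ,UY}. Central limit theorems for even functions of normalized increments are given in \cite{BGJPS}, where the discretization bias is removed by a parity argument.
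\item \textit{Divergence-based estimation.} The two criteria come from the divergences in \cite{BHHJ,FE}. See \cite{LS,NS} for their use with diffusions, and \cite{EM2} for model selection built on the theorem of \cite{EM}.
\item \textit{The existing proof.} The only proof of that theorem known to us is in \cite[Appendices A and B]{EM}. It approximates the GQLF and three of its derivatives to order $o_p(\sqrt n)$, uniformly in $\theta$, by means of Sobolev's inequality. It then verifies the conditions of Jacod's stable limit theorem \cite{Jac} with the help of martingale representation. Finally, it computes the limit contrast and the Hessian separately for each estimator.
\end{itemize}

Our aim is a simpler proof. It rests on three observations.
\begin{enumerate}
\item In a suitable Wiener frame, the leading term of the quasi-score is $n^{-1/2}\sum_jD_{t_{j-1}}F(Z_j)$. Here the $Z_j$ are i.i.d.\ Gaussian, $F$ is a non-random even function, and the covariate enters only through the weight $D$. For a step process $D$, this sum is covered by the classical central limit theorem, and an $L^2$ estimate extends the result to general $D$.
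\item Precision $o_p(\sqrt n)$ is needed only for the first derivative at the true value. Everything uniform in $\theta$ follows from a law of large numbers and a Lipschitz bound.
\item The two GQLFs belong to one family that is smooth on the \emph{closed} interval $0\le\lambda\le\overline\lambda$. Its limit Hessian is the covariance between the scores at $\lambda$ and at $0$. Hence the four cases of the theorem are one case, and no Hessian has to be computed.
\end{enumerate}
From stochastic analysis we use only It\^o's formula and isometry, L\'evy's characterization, and the Burkholder--Davis--Gundy (BDG) inequality.

The individual devices are not new. We keep from \cite{EM} the good events $G_j$ and the $1/\lambda$ bound outside them, and the Box--Cox form of the GQLF is remarked on there. The parity argument is that of \cite{BGJPS,EM}. Approximating weights on a coarse grid is Bernstein's blocking method, used in this form in \cite{CNP}. The passage from asymptotic independence to stable convergence goes back to \cite{Ren,AE}; see also \cite{Roo}. The covariance form of the Hessian is the standard identity for unbiased estimating functions \cite{God}.

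The statement printed in \cite{EM} needs two repairs, without which it is false. Two scalar constants in the covariance are misprinted, and identifiability has to hold path by path, as it is used in the original proof. Remarks \ref{rem:const} and \ref{rem:iden} give the details. Apart from this, we prove the full theorem under a subset of the original hypotheses.

Section \ref{sec:model} describes the model, and Section \ref{sec:main} defines the estimators and states the theorem. Appendix \ref{app:aux} contains the auxiliary results, and Appendix \ref{app:proof} deduces the theorem from them.

\subsection*{Basic notation and convention}
The letter $C$ denotes constants that do not depend on $n$, $j$, $\theta$ or $\lambda$. We write $\phi$ for the $N_d(0,I_d)$ density and $Z$ for a vector with this density. A function has \emph{polynomial growth} if it is bounded by $C(1+|x|+|y|)^C$ in its space variables $x,y$, uniformly in $\theta$ and $\lambda$. A family of random variables is \emph{tame} if it is bounded in $L^q$ for every $q<\infty$. Functions of polynomial growth preserve tameness. A sequence $\xi_n$ converges \emph{stably} to $\xi$, defined on an extension of the probability space, if $(\xi_n,U)\to(\xi,U)$ in law for every $\F$-measurable random vector $U$.

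\section{The contaminated regression model}\label{sec:model}

\subsection{Setup}
Let $(\Omega,\F,(\F_t)_{t\le T},P)$ satisfy the usual conditions. It carries an $r'$-dimensional $(\F_t)$-Wiener process $w'$, whose first $r$ components form $w$. The latent processes, with values in $\R^d$ and $\R^{d'}$, are
\begin{align*}
Y^\star_t&=Y^\star_0+\int_0^t\mu_s\,ds+\int_0^t\sigma(X^\star_{s-},\theta_0)\,dw_s+J_t,\\
X^\star_t&=X^\star_0+\int_0^t\mu'_s\,ds+\int_0^t\sigma'_{s-}\,dw'_s+J'_t .
\end{align*}
Here $\mu,\mu',\sigma'$ are c\`adl\`ag and adapted, $\sigma$ is Borel, and $J,J'$ are adapted c\`adl\`ag pure-jump processes with finitely many jumps. The true value $\theta_0$ lies in a bounded convex domain $\Theta\subset\R^p$.

Put $h=T/n$ and $t_j=jh$. We write $\int_j$ for the integral over $(t_{j-1},t_j]$, $\Delta_j$ for the increment over this interval, and $P^{j-1},E^{j-1}$ for conditioning on $\F_{t_{j-1}}$. The data are
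\[
X_{t_j}=X^\star_{t_j}+\Upsilon'_j,\qquad Y_{t_j}=Y^\star_{t_j}+\Upsilon_j,\qquad 0\le j\le n,
\]
where the spikes $\Upsilon_j,\Upsilon'_j$ are $\F_{t_j}$-measurable, may depend on $n$, and vanish for $j=0$. Let
\[
G_j=\{J\text{ and }J'\text{ have no jump in }(t_{j-1},t_j],\ \ \Upsilon_j=\Upsilon_{j-1},\ \ \Upsilon'_{j-1}=0\}.
\]
Finally, $S=\sigma\sigma^\top$ and $\dd=\det S$.

\subsection{Assumptions}

\begin{ass}[Diffusion coefficient]\label{A:S}
$S\in C^{2,4}(\R^{d'}\times\Theta)$, and the derivatives $\partial_x^k\partial_\theta^lS$ $(k\le2,\ l\le4)$ extend continuously to $\theta\in\overline\Theta$. These derivatives and $S^{-1}$ have polynomial growth.
\end{ass}

\begin{ass}[Contamination]\label{A:G}
For some $\kappa>1/2$, all large $n$ and all $j\le n$,
\[
P^{j-1}[G_j^c]\le C(1+|X_{t_{j-1}}|)^Ch^\kappa .
\]
\end{ass}

\begin{ass}[Moments]\label{A:mom}
The variables $X^\star_0,\mu_t,\mu'_t,\sigma'_t,J'_t,\Upsilon'_j$ form a tame family as $t,j,n$ vary.
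\end{ass}

\begin{ass}[Identifiability]\label{A:iden}
Almost surely, $\theta_0$ is the only $\theta\in\overline\Theta$ such that $S(X^\star_t,\theta)=S(X^\star_t,\theta_0)$ for all $t\in[0,T]$.
\end{ass}

\begin{ass}[Tuning parameter]\label{A:lam}
The sequence $\lambda_n\in(0,\overline\lambda]$ satisfies one of the following:
\begin{enumerate}
\item $\lambda_n\equiv\lambda_0>0$;
\item $\lambda_n\to\lambda_0:=0$ and $\sqrt n\,h^\kappa/\lambda_n\to0$.
\end{enumerate}
\end{ass}

In both cases $\sqrt n\,h^\kappa/\lambda_n\to0$. By the BDG inequality, $X^\star_t$ and $X_{t_j}$ are tame. Assumptions \ref{A:S}--\ref{A:mom} and \ref{A:lam} are contained in those of \cite{EM}. We do not need the conditions imposed there on the increments of $J'$, $\mu$ and $\sigma'$, or the bound on the total number of spikes.

\section{Robustified quasi-likelihoods and the theorem}\label{sec:main}

\subsection{The two estimators}
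Set $\delta=1$ in the density-power case and $\delta=0$ in the H\"older-based case. Define
\[
\alpha_\lambda=\frac{1+\delta\lambda}{1+\lambda},\qquad
K_\lambda=\frac{(2\pi)^{-d\lambda/2}}{(1+\lambda)^{1+d/2}},\qquad
y_j=h^{-1/2}\Delta_jY .
\]
The two GQLFs of \cite{EM} are then
\[
\HH_n(\theta;\lambda)=\sumj\dd(X_{t_{j-1}},\theta)^{-\lambda\alpha_\lambda/2}
\Big\{\frac1\lambda\,\phi\big(S(X_{t_{j-1}},\theta)^{-1/2}y_j\big)^\lambda-\delta K_\lambda\Big\}.
\]
Let $\hat\theta_n$ be any measurable maximizer of $\HH_n(\cdot;\lambda_n)$ over $\overline\Theta$, and let
\[
\Delta_n(\lambda)=n^{-1/2}\partial_\theta\HH_n(\theta_0;\lambda).
\]

\subsection{Main result}
Write $\dd_t=\dd(X^\star_t,\theta_0)$ and $\Xi_{t,k}=(S^{-1}\partial_{\theta_k}S)(X^\star_t,\theta_0)$. For $\lambda\in[0,\overline\lambda]$, define $p\times p$ random matrices by
\begin{align*}
\Gamma_{0,kl}(\lambda)&=\frac{K_\lambda}{2(1+\lambda)T}\int_0^T\dd_t^{-\lambda\alpha_\lambda/2}
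\Big\{\tr(\Xi_{t,k}\Xi_{t,l})+\frac{\delta\lambda^2}{2}\tr\Xi_{t,k}\,\tr\Xi_{t,l}\Big\}dt,\\
\Sigma_{0,kl}(\lambda)&=\frac1T\int_0^T\dd_t^{-\lambda\alpha_\lambda}
\Big\{\frac{K_{2\lambda}}{2(1+2\lambda)}\tr(\Xi_{t,k}\Xi_{t,l})+e(\lambda)\tr\Xi_{t,k}\,\tr\Xi_{t,l}\Big\}dt,
\end{align*}
where
\[
4e(\lambda)=\frac{K_{2\lambda}}{1+2\lambda}\big((1+2\lambda)\alpha_\lambda-1\big)^2-\delta\lambda^2K_\lambda^2 .
\]
Both matrices are continuous in $\lambda$. At $\lambda=0$, both equal the Fisher information
\[
\mathcal I(\theta_0)=\Big(\frac1{2T}\int_0^T\tr(\Xi_{t,k}\Xi_{t,l})\,dt\Big)_{k,l}.
\]
The kernel of $\Gamma_0(\lambda)$ consists of those $u$ with $\sum_ku_k\Xi_{t,k}=0$ for almost every $t$, so it does not depend on $\lambda$.

\begin{thm}\label{thm}
Let Assumptions \ref{A:S}--\ref{A:lam} hold, and let $\Gamma_0(\lambda_0)$ be a.s.\ positive definite. Then, for both estimators,
\[
\sqrt n(\hat\theta_n-\theta_0)=\Gamma_0(\lambda_n)^{-1}\Delta_n(\lambda_n)+o_p(1)
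\longrightarrow\Gamma_0(\lambda_0)^{-1}\Sigma_0(\lambda_0)^{1/2}\eta
\]
stably, where $\eta\sim N_p(0,I_p)$ is independent of $\F$. Thus the limit is centered mixed normal, with covariance
\begin{itemize}
\item $\Gamma_0(\lambda_0)^{-1}\Sigma_0(\lambda_0)\Gamma_0(\lambda_0)^{-1}$ under Assumption \ref{A:lam}(1);
\item $\mathcal I(\theta_0)^{-1}$ under Assumption \ref{A:lam}(2).
\end{itemize}
\end{thm}

In the second case, the definiteness hypothesis just says that $\mathcal I(\theta_0)^{-1}$ exists, which the statement in \cite{EM} presupposes.

\begin{rem}\label{rem:const}
In the notation of \cite{EM}, our $e(\lambda)$ is $\varepsilon'(\lambda)/4$ for $\delta=1$ and $\varepsilon''(\lambda)$ for $\delta=0$. This gives
\[
\varepsilon'(\lambda)=\Big(\frac1{2\lambda+1}+2\lambda-1\Big)K_{2\lambda}-\lambda^2K_\lambda^2,\qquad
\varepsilon''(\lambda)=\frac14\Big(\frac1{2\lambda+1}-\frac1{(\lambda+1)^2}\Big)K_{2\lambda}.
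\]
The printed $\varepsilon'$ has $2(\lambda+1)$ in place of $2\lambda+1$, which contradicts the limit $\varepsilon'(0+)=0$ asserted there. The printed $\varepsilon''$ has $K_{2\lambda}^2$ in place of $K_{2\lambda}$. The values above are derived in Lemma \ref{lem:score}. All other coefficients agree.
\end{rem}

\begin{rem}\label{rem:iden}
Read literally, the identifiability condition of \cite{EM} only requires that, for each fixed $\theta\ne\theta_0$, the paths $S(X^\star_\cdot,\theta)$ and $S(X^\star_\cdot,\theta_0)$ are not a.s.\ equal. The proof there uses Assumption \ref{A:iden}, through the hypothesis of its Lemma B.1, and the literal reading is not enough. To see this, take all dimensions equal to one, no drift and no contamination, and let
\[
X_t\equiv X_0\sim\mathrm{Unif}[1,2],\qquad\Theta=(-1,5),\qquad\theta_0=0,\qquad S(x,\theta)=1+(\theta-x)^2 .
\]
For fixed $\theta\ne0$, the two paths agree only on the null event $\{2X_0=\theta\}$. All the other hypotheses hold, including $\Gamma_0(\lambda)>0$. However, $\HH_n(\theta;\lambda)=\HH_n(2X_0-\theta;\lambda)$, so the largest maximizer is at least $X_0\ge1$ and is inconsistent.

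We use Assumption \ref{A:iden} only to prove consistency. Without it, Theorem \ref{thm} still holds for every consistent sequence of maximizers.
\end{rem}

\appendix

\section{Auxiliary results}\label{app:aux}

Assumptions \ref{A:S}--\ref{A:mom} and \ref{A:lam} are in force throughout this appendix.

\subsection{A family of contrast functions}
For $\lambda\in[0,\overline\lambda]$, with $S$ and $\dd$ evaluated at $(x,\theta)$, put
\[
\ell=\log\phi(S^{-1/2}y)-\frac{\alpha_\lambda}2\log\dd,\qquad
\zeta(x,y,\theta;\lambda)=\ell\int_0^1e^{s\lambda\ell}\,ds-\delta K_\lambda\dd^{-\lambda/2}.
\]
For $\lambda>0$, the first term of $\zeta$ equals $(e^{\lambda\ell}-1)/\lambda$. Subtracting the constant $n/\lambda$ from $\HH_n$ changes neither $\hat\theta_n$ nor $\Delta_n(\lambda)$, so from now on we take
\[
\HH_n(\theta;\lambda)=\sumj\zeta(X_{t_{j-1}},y_j,\theta;\lambda).
\]
Let $f_\theta$ be the $N_d(0,S(x,\theta))$ density. Then $\zeta=\log f_\theta(y)-\delta$ at $\lambda=0$.

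\begin{lem}\label{lem:zeta}
\begin{enumerate}
\item For $i\le2$ and $k\le3$, $\partial_y^i\partial_\theta^k\zeta$ is jointly continuous and has polynomial growth.
\item For $k\le2$ and $\lambda>0$, $\sup_{y,\theta}|\partial_\theta^k\zeta|\le C(1+|x|)^C/\lambda$.
\item The function $\theta\mapsto\int\zeta(x,y,\theta;\lambda)f_{\theta_0}(y)\,dy$ is maximal exactly at those $\theta$ for which $S(x,\theta)=S(x,\theta_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=y^\top S^{-1}y$. The function $\ell$ is a quadratic polynomial in $y$, and for $k\le3$ and $s\in[0,1]$,
\[
|\partial_\theta^k\ell|\le C(1+|x|)^C(1+q),\qquad e^{s\lambda\ell}\le C(1+|x|)^Ce^{-s\lambda q/2}.
\]
Claim (1) follows by differentiating under the integral sign. For (2), note that the first two derivatives of $e^{\lambda\ell}/\lambda$ are $e^{\lambda\ell}\partial_\theta\ell$ and $e^{\lambda\ell}\{\partial^2_\theta\ell+\lambda\,\partial_\theta\ell\,\partial_\theta\ell^\top\}$, and that $(1+q)(1+\lambda q)e^{-\lambda q/2}\le C/\lambda$.

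For (3), write $f=f_\theta$ and $g=f_{\theta_0}$. We have $\int f^{1+\lambda}=(1+\lambda)K_\lambda\dd^{-\lambda/2}$. Hence, up to an additive constant and a positive factor, the function in question is
\[
\int g\log f,\qquad
\frac1\lambda\int f^\lambda g-\frac1{1+\lambda}\int f^{1+\lambda},\qquad\text{or}\qquad
\frac{\int f^\lambda g}{(\int f^{1+\lambda})^{\lambda/(1+\lambda)}},
\]
according as $\lambda=0$, $\lambda>0$ with $\delta=1$, or $\lambda>0$ with $\delta=0$. By the inequalities of Jensen, Young and H\"older, respectively, each is at most its value at $f=g$, with equality only if $f=g$.
\end{proof}

Let $R(x)=S(x,\theta_0)^{1/2}$ and $A_k(x)=R(x)^{-1}\partial_{\theta_k}S(x,\theta_0)R(x)^{-1}$. Define the standardized score
\[
\psi_\lambda(x,z)=\partial_\theta\zeta(x,R(x)z,\theta_0;\lambda).
\]
At $y=R(x)z$ and $\theta=\theta_0$ we have $\partial_{\theta_k}\ell=\frac12(z^\top A_kz-\alpha_\lambda\tr A_k)$. This gives the factorization
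\begin{equation}\label{eq:factor}
\begin{gathered}
\psi_{\lambda,k}(x,z)=\tfrac12\,\dd(x,\theta_0)^{-\lambda\alpha_\lambda/2}\tr\big(A_k(x)F_\lambda(z)\big),\\
F_\lambda(z)=\phi(z)^\lambda(zz^\top-\alpha_\lambda I_d)+\delta\lambda K_\lambda I_d .
\end{gathered}
\end{equation}
The function $F_\lambda$ is even and does not depend on $x$. We also put
\[
\YY(\theta)=\frac1T\int_0^T\!\!\int\zeta\big(X^\star_t,R(X^\star_t)z,\theta;\lambda_0\big)\phi(z)\,dz\,dt .
\]

\begin{lem}\label{lem:score}
We have $EF_\lambda(Z)=0$ and $-\partial_\theta^2\YY(\theta_0)=\Gamma_0(\lambda_0)$. Moreover,
\[
\frac1T\int_0^T\!\!\int(\psi_\lambda\psi_\lambda^\top)(X^\star_t,z)\phi(z)\,dz\,dt=\Sigma_0(\lambda).
\]
\end{lem}

\begin{proof}
A change of scale gives $E[\phi(Z)^\nu g(Z)]=(1+\nu)K_\nu Eg(Z/\sqrt{1+\nu})$. Therefore
\[
E[\phi(Z)^\lambda(ZZ^\top-\alpha_\lambda I_d)]=K_\lambda\big(1-(1+\lambda)\alpha_\lambda\big)I_d=-\delta\lambda K_\lambda I_d,
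\]
which is the first claim. For symmetric $A,A'$ we have $\operatorname{Cov}(Z^\top AZ,Z^\top A'Z)=2\tr(AA')$. With $c=1+\lambda+\nu$, the same change of scale yields
\begin{multline}\label{eq:cov}
E\big[\tr(AF_\lambda(Z))\tr(A'F_\nu(Z))\big]=\frac{2K_{\lambda+\nu}}c\tr(AA')\\
+\Big\{\frac{K_{\lambda+\nu}}c(c\alpha_\lambda-1)(c\alpha_\nu-1)-\delta\lambda\nu K_\lambda K_\nu\Big\}\tr A\,\tr A'.
\end{multline}
At $x=X^\star_t$, the matrices $A_k$ and $\Xi_{t,k}$ are conjugate through $R(x)$. Taking $\nu=\lambda$ in \eqref{eq:cov} and using \eqref{eq:factor} thus gives $\Sigma_0(\lambda)$.

The computation of the mean is valid with any $\theta\in\Theta$ in place of $\theta_0$, so $\int(\partial_\theta\zeta)f_\theta\,dy=0$ on $\Theta$. We may differentiate this identity by Lemma \ref{lem:zeta}(1). Since $\partial_\theta\log f_\theta$ is the score for $\lambda=0$, we obtain
\[
-\int\partial^2_\theta\zeta(x,y,\theta_0;\lambda)f_{\theta_0}(y)\,dy=E\big[\psi_\lambda(x,Z)\psi_0(x,Z)^\top\big].
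\]
Now take $\nu=0$ in \eqref{eq:cov}. Then $(c\alpha_\lambda-1)(c\alpha_0-1)=\delta\lambda^2$, and averaging along $X^\star$ gives $\Gamma_0(\lambda)$.
\end{proof}

\subsection{Removing jumps and spikes}
We first choose a Wiener frame in which the diffusion coefficient is $R$. The $d\times r'$ matrix $R(x)^{-1}(\sigma(x,\theta_0),0)$ has orthonormal rows. Complete it by the Gram--Schmidt procedure to an orthogonal matrix $Q(x)$, Borel in $x$. By L\'evy's characterization,
\[
W=\int_0^\cdot Q(X^\star_{s-})\,dw'_s
\]
is an $(\F_t)$-Wiener process. Let $B$ consist of its first $d$ components, and put $R_t=R(X^\star_t)$. Then
\[
\sigma(X^\star_{s-},\theta_0)\,dw_s=R_{s-}\,dB_s,\qquad dw'_s=Q(X^\star_{s-})^\top dW_s .
\]

The function $R$ is of class $C^2$, and its derivatives have polynomial growth. Indeed, differentiate $R^2=S$ and note that $RU+UR=V$ implies $|U|\le|V|/(2\lambda_{\min}(R))$ in the Frobenius norm. It\^o's formula therefore gives
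\[
R_t=R_0+\check R_t+\sum_{u\le t}(R_u-R_{u-}),\qquad
\check R_t=\int_0^ta_s\,ds+\int_0^tb_s\,dW_s,
\]
with tame predictable processes $a$ and $b$. For \emph{every} $j$, contaminated or not, define
\begin{gather*}
x_j=X^\star_{t_{j-1}},\qquad Z_j=h^{-1/2}\Delta_jB,\qquad
\rho_j=\frac1h\int_j\mu_s\,ds+\frac1h\int_j(\check R_s-\check R_{t_{j-1}})\,dB_s,\\
\tilde y_j=R(x_j)Z_j+\sqrt h\,\rho_j,\qquad
\tilde\HH_n(\theta)=\sumj\zeta(x_j,\tilde y_j,\theta;\lambda_n).
\end{gather*}
The vector $Z_j$ is standard normal and independent of $\F_{t_{j-1}}$. By the BDG inequality, $\check R_s-\check R_{t_{j-1}}$ is $O(\sqrt h)$ in every $L^q$ for $s\in(t_{j-1},t_j]$. A second application shows that $\rho_j$, and hence $\tilde y_j$, is tame.

\begin{lem}\label{lem:clean}
For $k\le2$, $\ \sup_\theta|\partial_\theta^k\HH_n(\theta;\lambda_n)-\partial_\theta^k\tilde\HH_n(\theta)|=o_p(\sqrt n)$.
\end{lem}

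\begin{proof}
By construction,
\[
\Delta_jY^\star=\sqrt h\,\tilde y_j+\Delta_jJ+\sum_{t_{j-1}<u\le t_j}(R_u-R_{u-})(B_{t_j}-B_u).
\]
Hence $(X_{t_{j-1}},y_j)=(x_j,\tilde y_j)$ on $G_j$. By Lemma \ref{lem:zeta}(2) and Assumption \ref{A:G}, the expectation of the supremum is at most
\[
\frac C{\lambda_n}\sumj E\big[(1+|X_{t_{j-1}}|+|x_j|)^CP^{j-1}[G_j^c]\big]\le\frac{Cnh^\kappa}{\lambda_n}=o(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Limit theorems}
We repeatedly use the orthogonality of martingale differences in $L^2$.

\begin{lem}\label{lem:lln}
For $k\in\{0,2\}$, $\ \sup_\theta|n^{-1}\partial_\theta^k\HH_n(\theta;\lambda_n)-\partial_\theta^k\YY(\theta)|=o_p(1)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:clean}, we may replace $\HH_n$ by $\tilde\HH_n$. By Lemma \ref{lem:zeta}(1), both $n^{-1}\partial_\theta^k\tilde\HH_n$ and $\partial_\theta^k\YY$ are Lipschitz on the compact convex set $\overline\Theta$, with $O_p(1)$ constants. So it is enough to treat a fixed $\theta$.

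In $n^{-1}\partial_\theta^k\tilde\HH_n(\theta)$, replacing $\tilde y_j$ by $R(x_j)Z_j$ costs $O(\sqrt h)$ in $L^1$. Replacing each summand by its conditional expectation given $\F_{t_{j-1}}$ then costs $O(n^{-1/2})$ in $L^2$. What remains is
\[
\frac1n\sumj m(x_j,\lambda_n),\qquad m(x,\lambda)=E\,\partial_\theta^k\zeta(x,R(x)Z,\theta;\lambda).
\]
The function $m$ is continuous and $X^\star$ is c\`adl\`ag, so these Riemann sums converge pathwise to $\partial_\theta^k\YY(\theta)$.
\end{proof}

\begin{lem}\label{lem:lin}
$\Delta_n(\lambda_n)=n^{-1/2}\sumj\psi_{\lambda_0}(x_j,Z_j)+o_p(1)$.
\end{lem}

\begin{proof}
Let $g_j=\partial_y\partial_\theta\zeta(x_j,R(x_j)Z_j,\theta_0;\lambda_n)$. These matrices are tame, and $g_j$ is odd in $Z_j$ because $\zeta$ is even in $y$. Lemma \ref{lem:clean} and Taylor's formula, whose remainders are $O(h)$ in $L^1$, give
\[
\Delta_n(\lambda_n)=\frac1{\sqrt n}\sumj\psi_{\lambda_n}(x_j,Z_j)+\frac{\sqrt T}n\sumj g_j\rho_j+o_p(1).
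\]
The terms $\psi_\lambda(x_j,Z_j)$ are martingale differences for every $\lambda$, and $\partial_\lambda\psi_\lambda$ has polynomial growth by \eqref{eq:factor}. Replacing $\lambda_n$ by $\lambda_0$ in the first sum therefore costs $O(|\lambda_n-\lambda_0|)$ in $L^2$.

It remains to show that $n^{-1}\sum_jg_j\rho_j=o_p(1)$. For a predictable $H\in L^2(dt\otimes P)$, let $\Pi_nH$ equal $\bar H_j:=E^{j-1}[h^{-1}\int_jH_s\,ds]$ on $(t_{j-1},t_j]$. Then $\Pi_nH\to H$ in $L^2(dt\otimes P)$. Indeed, the $\Pi_n$ are contractions, and they alter an elementary bounded predictable process on only a bounded number of grid intervals. This applies to $b$, and to $\mu$, which agrees with its left limit almost everywhere. Put
\[
\bar\rho_j=\bar\mu_j+\frac1h\int_j\big(\bar b_j(W_s-W_{t_{j-1}})\big)\,dB_s .
\]
These vectors are tame. Applying It\^o's isometry twice, we find
\[
\frac1n\sumj E|\rho_j-\bar\rho_j|^2\le Ch+C\,E\int_0^T\big(|\mu-\Pi_n\mu|^2+|b-\Pi_nb|^2\big)\,dt\longrightarrow0 .
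\]
By the Cauchy--Schwarz inequality, we may thus replace $\rho_j$ by $\bar\rho_j$.

The path $(W_s-W_{t_{j-1}})_{s\ge t_{j-1}}$ is symmetric in law and independent of $\F_{t_{j-1}}$. Changing its sign leaves $\bar\rho_j$ unchanged and turns $g_j$ into $-g_j$. Hence $E^{j-1}[g_j\bar\rho_j]=0$, and $n^{-1}\sum_jg_j\bar\rho_j$ is $O(n^{-1/2})$ in $L^2$.
\end{proof}

\begin{lem}\label{lem:clt}
Let $F$ be an even function from $\R^d$ to a Euclidean space, such that $F(Z)$ is centered with finite covariance $V$. Let $D$ be a tame, adapted, c\`adl\`ag process of linear maps from that space to $\R^p$. Then, stably,
\[
M_n(D):=\frac1{\sqrt n}\sumj D_{t_{j-1}}F(Z_j)\longrightarrow\Sigma(D)^{1/2}\eta,\qquad
\Sigma(D):=\frac1T\int_0^TD_tVD_t^\top dt .
\]
\end{lem}

\begin{proof}
Fix $m$, let $s_i=iT/m$, and define $\xi_n=(\xi_{n,i})_{i\le m}$ by
\[
\xi_{n,i}=n^{-1/2}\sum_{j:\,s_{i-1}\le t_{j-1}<s_i}F(Z_j).
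\]
Let $\xi=(\xi_i)_{i\le m}$ be i.i.d.\ $N(0,V/m)$ and independent of $\F$. We claim that
\begin{equation}\label{eq:mix}
E[Ug(\xi_n)]\longrightarrow E[U]\,E[g(\xi)]
\end{equation}
for all bounded continuous $g$ and all $U\in L^1(\F)$.

First let $U$ be a bounded continuous function of $B_{v_1},\dots,B_{v_k}$. Note that $B_v=\sqrt{T/n}\sum_{t_{j-1}<v}Z_j+o_p(1)$. Apply the classical central limit theorem to the i.i.d.\ vectors $(F(Z_j),Z_j)$ on each cell of the partition generated by the $s_i$ and the $v_l$. Since $F$ is even, $F(Z)$ and $Z$ are uncorrelated, so the two parts of the Gaussian limit are independent. This proves \eqref{eq:mix} for such $U$. These variables are dense in $L^1(\sigma(B))$, and a general $U$ can be replaced by $E[U\mid B]$ because $\xi_n$ is a function of $B$. The claim follows, and it says that $\xi_n\to\xi$ stably.

Let $D^m_t=D_{s_{i-1}}$ for $t\in[s_{i-1},s_i)$. Then $M_n(D^m)=\sum_iD_{s_{i-1}}\xi_{n,i}$ converges stably to $\sum_iD_{s_{i-1}}\xi_i$, whose law given $\F$ is $N(0,\Sigma(D^m))$. By orthogonality and convergence of Riemann sums,
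\[
\limsup_nE|M_n(D)-M_n(D^m)|^2\le C\int_0^TE|D_t-D^m_t|^2\,dt .
\]
Since $D$ is c\`adl\`ag and tame, the right side tends to $0$ as $m\to\infty$, and $\Sigma(D^m)\to\Sigma(D)$ a.s. Letting $n\to\infty$ and then $m\to\infty$, we obtain
\[
E\big[Ue^{iu^\top M_n(D)}\big]\longrightarrow E\big[Ue^{-u^\top\Sigma(D)u/2}\big]
\]
for every $u\in\R^p$ and every bounded $\F$-measurable $U$. This is the asserted stable convergence.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{app:proof}

\subsection{Consistency}
The process $X^\star$ a.s.\ has no jump at $T$, because such a jump implies $G_n^c$ and $P[G_n^c]\to0$. By Assumption \ref{A:iden} and right continuity, it therefore holds a.s.\ that, for every $\theta\ne\theta_0$, we have $S(X^\star_t,\theta)\ne S(X^\star_t,\theta_0)$ on a time interval of positive length. By Lemma \ref{lem:zeta}(3), $\theta_0$ is a.s.\ the unique maximizer of the continuous function $\YY$ on the compact set $\overline\Theta$. Lemma \ref{lem:lln} gives
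\[
0\le\YY(\theta_0)-\YY(\hat\theta_n)\le2\sup_\theta|n^{-1}\HH_n(\theta;\lambda_n)-\YY(\theta)|=o_p(1).
\]
Hence $\hat\theta_n\to\theta_0$ in probability.

\subsection{Limit distribution}
By \eqref{eq:factor}, the sum in Lemma \ref{lem:lin} is $M_n(D)$ with $F=F_{\lambda_0}$, where $D_t$ maps a symmetric matrix $N$ to
\[
\Big(\tfrac12\,\dd_t^{-\lambda_0\alpha_{\lambda_0}/2}\tr\big(A_k(X^\star_t)N\big)\Big)_{k\le p}.
\]
Lemmas \ref{lem:clt} and \ref{lem:score} show that $\Delta_n(\lambda_n)\to\Sigma_0(\lambda_0)^{1/2}\eta$ stably.

With probability tending to one, $\hat\theta_n$ lies in $\Theta$. On this event the gradient vanishes at $\hat\theta_n$, so
\[
\bar\Gamma_n\sqrt n(\hat\theta_n-\theta_0)=\Delta_n(\lambda_n),\qquad
\bar\Gamma_n=-\frac1n\int_0^1\partial_\theta^2\HH_n\big(\theta_0+s(\hat\theta_n-\theta_0);\lambda_n\big)\,ds .
\]
By consistency and Lemmas \ref{lem:lln} and \ref{lem:score}, $\bar\Gamma_n\to\Gamma_0(\lambda_0)$ in probability. Also $\Gamma_0(\lambda_n)\to\Gamma_0(\lambda_0)$ a.s., and this limit is invertible. Since $\Delta_n(\lambda_n)=O_p(1)$,
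\[
\sqrt n(\hat\theta_n-\theta_0)=\Gamma_0(\lambda_n)^{-1}\Delta_n(\lambda_n)+o_p(1)=\Gamma_0(\lambda_0)^{-1}\Delta_n(\lambda_n)+o_p(1).
\]
The matrix $\Gamma_0(\lambda_0)$ is $\F$-measurable, so the stable convergence of $\Delta_n(\lambda_n)$ gives the stated limit. When $\lambda_0=0$, this limit is $\mathcal I(\theta_0)^{-1/2}\eta$, because $\Gamma_0(0)=\Sigma_0(0)=\mathcal I(\theta_0)$. \qed

\end{document}
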